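\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\HT}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\ITE}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3\ \kw{fi}}
\newcommand{\GC}[2]{\kw{if}\ #1\rightarrow #2\ \kw{fi}}
\newcommand{\WDD}[2]{\kw{while}\ #1\ \kw{do}\ #2\ \kw{od}}
\newcommand{\BL}[2]{\kw{begin\ local}\ #1;\ #2\ \kw{end}}
\newcommand{\this}{\kw{this}}
\newcommand{\nulll}{\kw{null}}
\newcommand{\Obj}{\kw{object}}
\newcommand{\Bool}{\kw{Boolean}}
\newcommand{\true}{\kw{true}}
\newcommand{\false}{\kw{false}}
\newcommand{\fail}{\kw{fail}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\num}{\mathit{num}}
\newcommand{\push}{\mathit{push}}
\newcommand{\pop}{\mathit{pop}}
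\newcommand{\topp}{\mathit{top}}
\newcommand{\get}{\mathit{get}}
\newcommand{\putt}{\mathit{put}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\pc}{\mathit{pc}}
\newcommand{\inn}[1]{\mathrm{in}(#1)}
\newcommand{\out}[1]{\mathrm{out}(#1)}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\chg}{\mathit{change}}
\newcommand{\free}{\mathit{free}}
\newcommand{\var}{\mathit{var}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\name}[1]{\textup{\textbf{(#1)}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Relative Completeness for Object-Oriented Programs\\ over Arbitrary Data Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apt, de Boer, Olderog and de Gouw gave a proof system for strong partial correctness of object-oriented programs with arrays, failures and recursive methods. Their proof of relative completeness uses full arithmetic and admits only states that store an enumeration of every basic type. We show that over unrestricted states their system is incomplete, and that one further rule, which discharges a fixed first-order assumption about fresh variables, gives completeness without either hypothesis. The extended system is sound for all interpretations. It is complete for every interpretation, of any cardinality, that is not recursively saturated; a type of integers with successor is enough. For countable data types this boundary is exact: over a recursively saturated interpretation no sound proof system is relatively complete. In arbitrary cardinality we characterize the interpretations for which completeness can be achieved and retained when operations are added. For terminating programs no hypothesis is needed.
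\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background and motivation}

A proof system is relatively complete in the sense of Cook \cite{Coo78} if it derives every true correctness formula once the valid assertions are given for free. Proofs of this property depend on describing computations by assertions. For programs over the integers this is done by arithmetic coding. Objects have no arithmetic structure, and their instance variables behave like infinite arrays, so for object-oriented programs something else is required.

Apt, de Boer, Olderog and de Gouw \cite{ABOG12} translate object-oriented programs into recursive programs with arrays. Their main theorem is the relative completeness, with first-order assertions, of two systems for strong partial correctness: $\mathit{SPR}^+$ for recursive programs and $\mathit{SPO}^+$ for object-oriented ones. Its proof rests on two hypotheses:
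\begin{itemize}
\item the data types include the natural numbers, with enough arithmetic to code finite sequences;
\item for each basic type $T$, only those states are considered in which a distinguished array $h_T$ maps the natural numbers onto the values of $T$.
\end{itemize}
The second hypothesis forces all types to be countable. It is introduced in \cite{ABOG12} as a harmless normalization, but we shall see that the theorem fails if it is simply omitted.

One would like a system that keeps the first-order assertions, puts no restriction on states, and is complete whatever the data types are. We prove that no such system exists. We then determine how close one can come, and show that a small extension of the systems of \cite{ABOG12} comes that close.

\subsection{Related work}

Completeness for recursive procedures goes back to \cite{Gor75}; the survey \cite{AO19} covers the later history. Complete systems for call-by-value with proofs of linear length are given in \cite{AdB19,dBH21}. These results assume that the assertion language is expressive. The assumption can be avoided by leaving first-order logic, as in \cite{TZ88}, where assertions are weak second-order, and in \cite{BG87}, where they contain fixed points.

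The closest predecessor of our positive result is \cite{GBAB13}. It shows that the inductive assertion method is complete, with first-order assertions, for object-oriented programs extended with auxiliary variables, provided that the data include the standard model of Presburger arithmetic. We leave the program unchanged and assume neither addition nor a type of numbers.

For $\kw{while}$ programs with simple variables, incompleteness over particular structures was shown in \cite{Wan78,BT82a}. Expressiveness is not necessary for completeness in that setting \cite{BT82b}, and necessary conditions are studied in \cite{BTi83}. In \cite{BT82c} completeness is obtained by refining a specification conservatively. Our new rule is a semantic relative of that idea.

Several of our tools are borrowed. Traces over a possibly nonstandard time scale come from nonstandard dynamic logic \cite{ANS82}; see also \cite{Cou26}. Finite axiomatization by additional symbols is due to \cite{Kle52,CV58}. That countable recursively saturated structures are resplendent was proved in \cite{BS76,Res77}. The overspill argument in Lemma~\ref{lem:universal} is the classical one that derives recursive saturation from an inductive satisfaction class \cite[Chapter 15]{Kay91}. We know of no earlier work that identifies recursive saturation as the boundary of relative completeness.

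\subsection{Technical contributions}

Let $H$ be $\mathit{SPR}^+$ or $\mathit{SPO}^+$. For an assertion $\Phi$ about fresh variables, let $H[\Phi]$ be $H$ together with the rule that infers $\HT{p}{S}{q}$ from $\HT{p\wedge\Phi}{S}{q}$. We prove the following.
\begin{itemize}
\item Over unrestricted states $H$ is incomplete, even in the presence of full arithmetic (Theorem~\ref{thm:incomplete}).
\item There is an assertion $\Phi^*$, depending only on the signature, such that $H[\Phi^*]$ is sound for every interpretation and complete for every interpretation that is not recursively saturated (Theorem~\ref{thm:main}). This is our main result.
\item If a countable interpretation is recursively saturated, its true correctness formulas are not recursively enumerable in its valid assertions. So $H[\Phi^*]$ is complete for every countable interpretation for which any sound system is (Theorem~\ref{thm:dichotomy}).
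\item In arbitrary cardinality, completeness that persists under the addition of operations is possible exactly when some satisfiable assertion forces its arrays to describe the natural numbers. A system $H[\Phi]$ then achieves it (Theorem~\ref{thm:general}).
\item In every interpretation, $H[\Phi^*]$ derives each formula that holds in the sense of total correctness (Theorem~\ref{thm:total}).
\end{itemize}

The completeness proof in \cite{ABOG12} records the values of all program variables in fresh variables and later quantifies these away. For arrays this step leaves first-order logic. We specify a call instead by means of a logical variable that holds the stack of pending frames, so that no array is ever copied or quantified. The derivation we obtain is computed from the correctness formula alone, and all but one of the assertions it uses as premises are valid in every interpretation.

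\subsection{Plan of the paper}

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:rule} shows why a new rule is needed and introduces it, and Section~\ref{sec:scaffold} constructs the assumptions that the rule discharges. We prove completeness in Section~\ref{sec:complete} and the converse results in Section~\ref{sec:limits}. Section~\ref{sec:ext} treats terminating programs and ordinary partial correctness. The rules of $H$ are listed in Appendix~\ref{app:rules}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Interpretations and assertions}

A \emph{signature} $L$ has finitely many basic types, among them $\Bool$ and $\Obj$, and finitely many typed operations, constants included. It contains the Boolean constants and connectives, the constant $\nulll$, and equality and conditional expressions at every type. An \emph{interpretation} $I$ assigns a non-empty set $\mathcal{D}_T$ to each basic type $T$ and a function to each operation. Booleans, equality and conditionals have their usual meaning, and $\mathcal{D}_{\Obj}$ is infinite. We call $I$ \emph{countable} if every $\mathcal{D}_T$ is. Unlike \cite{ABOG12}, we do not presuppose a type of integers, and we allow operations on objects.

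A variable is either \emph{simple}, of a basic type, or an \emph{array}, of a type $T_1\times\dots\times T_n\rightarrow T$. A \emph{state} maps simple variables to values and arrays to arbitrary functions of the right type. \emph{Assertions} are first-order formulas in which only simple variables are quantified. An assertion is \emph{valid} in $I$ if all states satisfy it, and \emph{satisfiable} in $I$ if some state does. We write $\Val(I)$ for the set of valid assertions, and $\Th(I)$ for the set of those that have no free variables, simple or array. Thus $\Th(I)$ is the first-order theory of $I$.

\subsection{Programs and proof systems}
\label{subsec:programs}

A program consists of a main statement $S$ and a finite set $D$ of mutually recursive declarations. Statements are given by
\[
\begin{array}{ll}
S::= & \mathit{skip}\mid u:=t\mid \bar x:=\bar t\mid S_1;S_2\mid \ITE{B}{S_1}{S_2}\mid \GC{B}{S_1}\mid{}\\[1mm]
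& \WDD{B}{S_1}\mid \BL{\bar x:=\bar t}{S_1}\mid C.
\end{array}
\]
Here $u$ is a simple or subscripted variable and $\bar x$ is a list of distinct simple variables; an empty parallel assignment means $\mathit{skip}$. The statement $\GC{B}{S_1}$ \emph{fails} if $B$ is false. A block started in $\sigma$ behaves as $\bar x:=\bar t;\,S_1;\,\bar x:=\sigma(\bar x)$. A \emph{call} $C$ has a \emph{guard} and an \emph{inlining}. It fails if the guard is false and otherwise behaves as the inlining.
\begin{itemize}
\item In a \emph{recursive program} a call is $P(\bar t)$, where $P(\bar u)::S'$ is in $D$. Its guard is $\true$ and its inlining is $\BL{\bar u:=\bar t}{S'}$.
\item In an \emph{object-oriented program} a call is $s.m(\bar t)$, where $m(\bar u)::S'$ is in $D$. Its guard is $s\neq\nulll$ and its inlining is $\BL{\this,\bar u:=s,\bar t}{S'}$.
\end{itemize}

Object-oriented programs also have instance variables. The transformation $\Theta$ of \cite{ABOG12} turns an instance variable $a$ into an array with an additional first argument of type $\Obj$, rewriting $e.a[\bar s]$ as $a[e,\bar s]$; a bare $a$ abbreviates $\this.a$. By the Translation, Assertion and Homomorphism Lemmas of that paper, $\Theta$ preserves values and truth and commutes with state updates and substitution. Every assertion about the resulting arrays can be rewritten back. We may therefore use array notation throughout and treat both languages together.

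We write $\chg(S)$ for the set of variables assigned to in $S$ outside every block that declares them. The set $\chg(D)$ is defined likewise, with formal parameters counted as declared. As in \cite{ABOG12}, programs do not assign to $\this$, and their local variables are distinct from their global ones. Hence $\chg(D)$ contains no variable declared by a block or an inlining.

A \emph{correctness formula} $\HT{p}{S}{q}$ is \emph{true} in $I$ if no computation of $S$ from a state satisfying $p$ fails or terminates in a state violating $q$. This is \emph{strong partial correctness}. From now on $H$ denotes $\mathit{SPR}^+$ or $\mathit{SPO}^+$, according to the language. A derivation \emph{over $I$} may use members of $\Val(I)$ as premises. A system is \emph{sound for $I$} if all formulas derivable over $I$ are true in $I$, and \emph{complete for $I$} if the converse holds. The system $H$ is sound \cite{ABO09,ABOG12}, by an argument that does not depend on $I$.

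\subsection{Two results from model theory}

\begin{definition}
An interpretation $I$ is \emph{recursively saturated} if the following holds for every recursive set $\Delta(x,\bar y)$ of array-free assertions with free variables among $x,\bar y$, and all values $\bar b$ of $\bar y$: if each finite subset of $\Delta(x,\bar b)$ is satisfied by some value of $x$, then so is $\Delta(x,\bar b)$.
\end{definition}

An assertion can be read as a sentence in which the free variables are new symbols, and a state as an expansion of $I$ to these symbols. The next two theorems are phrased in this way. They are usually stated for one sort. To apply them here, take the disjoint union of the types; a new predicate on the union amounts to finitely many Boolean arrays. Recall that our interpretations are infinite.

\begin{theorem}\name{Finite Axiomatization \cite{CV58}}\label{thm:CV}
Let $\Gamma$ be a recursively enumerable set of assertions whose free variables all lie in a finite set $X$. There is an assertion $\gamma$ such that, in every interpretation, a state satisfies all of $\Gamma$ iff it agrees on $X$ with some state that satisfies $\gamma$. In particular $\gamma$ implies every member of $\Gamma$.
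\end{theorem}

\begin{theorem}\name{Resplendence \cite{BS76,Res77}}\label{thm:BS}
If $I$ is countable and recursively saturated, then every assertion consistent with $\Th(I)$ is satisfiable in $I$.
\end{theorem}

\section{A rule for auxiliary arrays}
\label{sec:rule}

\subsection{Why a rule is needed}

An assertion may mention any number of auxiliary arrays, but $H$ offers no way to assume that they hold useful values. The following lemma lets us turn this observation into a proof. Call $r$ an \emph{intermediate assertion} for $\HT{p}{S_1;S_2}{q}$ if both $\HT{p}{S_1}{r}$ and $\HT{r}{S_2}{q}$ are true.

\begin{lemma}\name{Intermediate Assertion}\label{lem:inter}
Let $S_1$ and $S_2$ be loops. If $\HT{p}{S_1;S_2}{q}$ is derivable in $H$, then it has an intermediate assertion.
\end{lemma}

\begin{proof}
We use induction on derivations, allowing true assumptions about calls. The composition rule supplies $r$, by soundness. The consequence rule keeps $r$. For the disjunction and conjunction rules take the disjunction and the conjunction of the two intermediate assertions. For $\exists$-introduction take $\exists x:r$, for invariance with $p'$ take $p'\wedge r$, and for substitution take $r[\bar z:=\bar t]$. These choices work because a side condition for $S_1;S_2$ implies the same condition for $S_1$ and for $S_2$. In an application of the recursion rule each assumption is itself derivable by that rule, and hence true. So the induction hypothesis applies to the first premise.
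\end{proof}

\begin{theorem}\name{Incompleteness of $H$}\label{thm:incomplete}
Suppose that, as in \cite{ABOG12}, the only operations involving objects are equality, the conditional and $\nulll$. Then $H$ is not complete for $I$, whatever the other types and operations are.
\end{theorem}

\begin{proof}
Let $x,y,u,v$ be global object variables and $\nxt$ an instance variable of type $\Obj$. Declare $m_1()::x:=\nxt$ and $m_2()::y:=\nxt$, and put
\[
S_1\equiv\WDD{x\neq\nulll}{u:=x;\ x.m_1()},\qquad
S_2\equiv\WDD{y\neq\nulll}{v:=y;\ y.m_2()}.
\]
For recursive programs take the image under $\Theta$. Each loop finds the last object of a list, so $\HT{x=y\wedge u=v}{S_1;S_2}{u=v}$ is true. Suppose that it has an intermediate assertion $r$.

Given $N$, let $\nxt$ consist of two disjoint lists $a_1,\dots,a_N$ and $b_1,\dots,b_N$, both followed by $\nulll$, and let it fix every other object. Let $\sigma$ give $x$ the value $\nulll$, $y$ the value $a_1$, and all other simple object variables the value $a_N$. The other object-valued arrays are constantly $a_N$. All remaining variables get fixed values that do not depend on $N$, the arrays being constant functions. Then $S_1$ leads from $\sigma[x:=a_1]$ to $\sigma$, so $\sigma\models r$. From $\sigma[y:=b_1]$ the loop $S_2$ ends with $v=b_N\neq u$, so $\sigma[y:=b_1]\not\models r$.

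By case distinctions on Boolean subexpressions we can arrange that each atomic formula of $r$, with the constant arrays evaluated, concerns either objects only or other types only. Induction on formulas then turns $r$ into a Boolean combination of formulas of these two kinds. Hence $\sigma[y:=o]\models r$ is expressed by a first-order formula $r'(o,a_N,\nulll)$ about the graph of $\nxt$, and $r'$ does not depend on $N$. By Gaifman's locality theorem \cite{Gai82} there is a radius such that $r'$ does not distinguish tuples whose neighbourhoods of that radius are isomorphic. For large $N$ this applies to $(a_1,a_N,\nulll)$ and $(b_1,a_N,\nulll)$, a contradiction. By Lemma~\ref{lem:inter} the formula is not derivable.
\end{proof}

\subsection{The extended proof system}

For a fixed assertion $\Phi$ we introduce the following rule. The free variables of $\Phi$ may be renamed injectively before it is applied.

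\medskip\noindent
\textbf{RULE:} DISCHARGE OF $\Phi$
\[
\frac{\HT{p\wedge\Phi}{S}{q}}{\HT{p}{S}{q}}
\]
where no free variable of $\Phi$ occurs in $p$, $q$, $S$ or $D$.

\medskip\noindent
PROOF SYSTEM $H[\Phi]$: a derivation in $H$, optionally followed by one discharge of $\Phi$.

\medskip
The rule can be seen as $\exists$-introduction for arrays, restricted to a case in which the quantifier can be dropped at once. All assertions remain first-order.

\begin{lemma}\name{Soundness}\label{lem:sound}
If $\Phi$ is satisfiable in $I$, then $H[\Phi]$ is sound for $I$.
\end{lemma}

\begin{proof}
Let the premise be true and let $\sigma\models p$. Change $\sigma$ on the free variables of $\Phi$ so that $\Phi$ holds. This affects neither $p$, nor the course of the computation, nor the truth of $q$ at its end.
\end{proof}

\section{Scaffolds}
\label{sec:scaffold}

\subsection{The basic scaffold}

Let $K$ be the product of all basic types. This is only an abbreviation: a simple variable of type $K$ is a tuple of simple variables, an array with values in $K$ is a tuple of arrays, and so on. The set $\mathcal{D}_K$ is infinite and at least as large as each $\mathcal{D}_T$.

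We reserve the following \emph{auxiliary variables}, where $T$ ranges over the basic types:
\[
\begin{array}{l}
\zero:K,\qquad \suc:K\rightarrow K,\qquad \num:K\rightarrow\Bool,\qquad {<}:K\times K\rightarrow\Bool,\\[1mm]
\push_T:T\times K\rightarrow K,\qquad \topp_T:K\rightarrow T,\qquad \pop_T:K\rightarrow K,\\[1mm]
\get_T:K\times K\rightarrow T,\qquad \putt_T:K\times K\times T\rightarrow K.
\end{array}
\]
We usually omit the index $T$. A \emph{number} is an element $i$ with $\num[i]$. Let $\Phi_0$ be the conjunction of the following conditions, universally quantified over $v,k,c,i,j$.
\begin{itemize}
\item[(A1)] The relation $<$ is a strict linear order on the numbers, with least number $\zero$. Each number $i$ has the number $\suc[i]$ as its immediate successor. Each number other than $\zero$ is the successor of a number.
\item[(A2)] $\topp[\push[v,k]]=v$ and $\pop[\push[v,k]]=k$.
\item[(A3)] $\get[\putt[c,i,v],j]=\ITE{i=j}{v}{\get[c,j]}$ and $\neg\get_{\Bool}[\zero,j]$.
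\end{itemize}
Conditions (A2) and (A3) are the familiar laws of stacks and of arrays. For $\bar t=t_1,\dots,t_r$ we write
\[
\bar t\cdot k\equiv\push[t_1,\push[t_2,\dots\push[t_r,k]\dots]],\qquad \langle\bar t\rangle\equiv\bar t\cdot\zero .
\]
By (A2), given the types of $\bar t$, each $t_j$ and $k$ can be recovered from $\bar t\cdot k$ by an expression built from $\topp$ and $\pop$. The \emph{numerals} are the expressions $\ul{0}\equiv\zero$ and $\ul{n+1}\equiv\suc[\ul{n}]$. By (A1) their values are distinct and form an initial segment of the numbers.

\begin{definition}
A state is \emph{standard} if it satisfies $\Phi_0$ and every number is the value of a numeral. A \emph{scaffold} for $I$ is an assertion that is satisfiable in $I$ and implies $\Phi_0$ in $I$. A scaffold is \emph{standard} if every state that satisfies it is standard.
\end{definition}

\begin{lemma}\name{Standard State}\label{lem:exists}
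Every interpretation has a standard state. In particular $\Phi_0$ is always a scaffold.
\end{lemma}

\begin{proof}
For (A1) choose a copy of $\NN$ in $\mathcal{D}_K$. For (A2) choose injections $\mathcal{D}_T\times\mathcal{D}_K\rightarrow\mathcal{D}_K$ and left inverses for them. For (A3) fix a default value in $\mathcal{D}_T$, taking $\false$ for the Booleans. There are at most $|\mathcal{D}_K|$ functions $\mathcal{D}_K\rightarrow\mathcal{D}_T$ that differ from the default at finitely many arguments. Let $c\mapsto\get_T[c,\cdot]$ be a surjection onto these functions that sends $\zero$ to the constant default. The family is closed under updates at one argument, so $\putt_T$ can be chosen.
\end{proof}

\subsection{The universal scaffold}

The scaffold $\Phi_0$ is never standard. We now strengthen it so that a nonstandard number can exist only when $I$ is recursively saturated.

\begin{lemma}\name{Universal Scaffold}\label{lem:universal}
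For each signature there is an assertion $\Phi^*$ that is a scaffold for every interpretation, and a standard scaffold for every interpretation that is not recursively saturated.
\end{lemma}

\begin{proof}
Number effectively all pairs consisting of a list $x,\bar y$ of simple variables and a machine that enumerates array-free assertions with free variables in that list. For the $e$-th pair, take the conjunction of the assertions enumerated in the first $n$ steps. In it replace $x$ by $\topp[c]$, and each $y_j$ by the expression that recovers $y_j$ from $d$ when $d=\langle\bar y\rangle$. Call the result $\chi_{e,n}(c,d)$.

Let $R:K^4\rightarrow\Bool$ be a fresh array, and put $\theta(i)\equiv\exists c:R[w,i,c,d]$. Let $\Gamma$ consist of $\Phi_0$ and the following assertions, in which $i$ and $j$ range over numbers:
\begin{align}
&\forall c,d:\ R[\ul{e},\ul{n},c,d]\leftrightarrow\chi_{e,n}(c,d)\qquad(e,n\in\NN),\label{eq:R1}\\
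&\forall w,c,d,i,j:\ i<j\wedge R[w,j,c,d]\rightarrow R[w,i,c,d],\label{eq:R2}\\
&\forall w,d:\ \theta(\zero)\wedge(\forall i:\theta(i)\rightarrow\theta(\suc[i]))\rightarrow\forall i:\theta(i).\label{eq:R3}
\end{align}
Let $\Phi^*$ be the assertion that Theorem~\ref{thm:CV} provides for $\Gamma$.

In a standard state define $R$ by (\ref{eq:R1}) when its first two arguments are values of numerals, and let it be false otherwise. Then (\ref{eq:R2}) holds because $\chi_{e,n+1}$ implies $\chi_{e,n}$, and (\ref{eq:R3}) holds by induction on $\NN$. So $\Gamma$ is satisfiable, and $\Phi^*$ is a scaffold.

Suppose now that $\Delta(x,\bar b)$ is recursive and finitely satisfiable in $I$, but not satisfiable. Let $e$ be the index of an enumeration of $\Delta$. Consider any state satisfying $\Phi^*$, and hence $\Gamma$, and take $w=\ul{e}$ and $d=\langle\bar b\rangle$. Since $\topp$ is surjective, (\ref{eq:R1}) gives $\theta(\ul{n})$ for every $n$. If $R[w,j,c,d]$ held for a number $j$ above all numerals, then by (\ref{eq:R2}) and (\ref{eq:R1}) the value $\topp[c]$ would satisfy all of $\Delta(x,\bar b)$. Thus, among the numbers, $\theta$ holds exactly for the values of the numerals. By (\ref{eq:R3}) it holds for all numbers, so the state is standard.
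\end{proof}

\section{Completeness}
\label{sec:complete}

Throughout this section we fix a correctness formula $\HT{p}{S}{q}$ with declarations $D$. The auxiliary variables are chosen not to occur in it.

\subsection{The flow graph}

We first make the stack explicit. The \emph{points} of the program are $\fail$ and, for every occurrence $U$ of a statement in $S$ or $D$, two points $\inn{U}$ and $\out{U}$. An edge $\ell\xrightarrow{B,\ \alpha}\ell'$ carries a Boolean expression $B$ and an assignment $\alpha$. We omit $B$ when it is $\true$ and $\alpha$ when it is $\mathit{skip}$. The edges for $U$ are as follows.
\begin{itemize}
\item If $U$ is $\mathit{skip}$ or an assignment: $\inn{U}\xrightarrow{U}\out{U}$.
\item If $U\equiv U_1;U_2$: $\inn{U}\rightarrow\inn{U_1}$, $\out{U_1}\rightarrow\inn{U_2}$ and $\out{U_2}\rightarrow\out{U}$.
\item If $U\equiv\ITE{B}{U_1}{U_2}$: $\inn{U}\xrightarrow{B}\inn{U_1}$, $\inn{U}\xrightarrow{\neg B}\inn{U_2}$ and $\out{U_i}\rightarrow\out{U}$ for $i=1,2$.
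\item If $U\equiv\GC{B}{U_1}$: $\inn{U}\xrightarrow{B}\inn{U_1}$, $\inn{U}\xrightarrow{\neg B}\fail$ and $\out{U_1}\rightarrow\out{U}$.
\item If $U\equiv\WDD{B}{U_1}$: $\inn{U}\xrightarrow{B}\inn{U_1}$, $\inn{U}\xrightarrow{\neg B}\out{U}$ and $\out{U_1}\rightarrow\inn{U}$.
\end{itemize}
The remaining occurrences are blocks and calls, which we call \emph{frames}. A block is regarded as its own inlining, with guard $\true$. Give the frames distinct \emph{tags} $e_U$, which are tuples of Boolean constants of a common length, and let $k$ be a fresh variable of type $K$. Let the frame $U$ have guard $G$ and inlining $\BL{\bar x:=\bar t}{U'}$. For a call, the \emph{body} $U'$ is the occurrence in $D$, shared by all calls of that procedure or method. The edges for $U$ are
\[
\begin{array}{l}
\inn{U}\xrightarrow{\ G,\quad k,\bar x\,:=\,(e_U,\bar x)\cdot k,\ \bar t\ }\inn{U'},\qquad\qquad
\inn{U}\xrightarrow{\neg G}\fail,\\[2mm]
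\out{U'}\xrightarrow{\ \mathit{tag}(k)=e_U,\quad k,\bar x\,:=\,\mathit{rest}_U(k),\ \mathit{saved}_U(k)\ }\out{U}.
\end{array}
\]
Here $\mathit{tag}$, $\mathit{saved}_U$ and $\mathit{rest}_U$ are the expressions that recover $e_U$, $\bar x$ and $k$ from $(e_U,\bar x)\cdot k$. We call the first edge the \emph{entry edge} and the last the \emph{return edge} of $U$.

Identify the points with distinct tuples of Boolean constants of a common length, and let $\pc$ be a matching tuple of fresh Boolean variables. Let $\bar v$ list $\pc$, $k$, the variables of the program and the free variables of $q$. Given an interpretation and values of the auxiliary variables that satisfy $\Phi_0$, a \emph{snapshot} is an assignment of values to $\bar v$. We write $s\leadsto s'$ if for some edge $\ell\xrightarrow{B,\ \alpha}\ell'$ we have $s\models\pc=\ell\wedge B$, and $s'$ results from $s$ by executing $\alpha$ and setting $\pc$ to $\ell'$. The conditions on the edges leaving a point exclude each other. So each snapshot $s$ starts a unique maximal $\leadsto$-sequence, the \emph{path} from $s$.

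\begin{lemma}\name{Simulation}\label{lem:sim}
Let $\sigma\models\Phi_0$, and let $s$ be the snapshot of $\sigma[\pc:=\inn{S}]$. If $S$ terminates from $\sigma$ in $\tau$, then the path from $s$ ends in the snapshot of $\tau[\pc:=\out{S}]$. If $S$ fails from $\sigma$, the path ends at $\fail$. If $S$ diverges, the path is infinite.
\end{lemma}

\begin{proof}
For $\ell\neq\fail$ let $\mathit{rem}(\ell)$ be the part of the innermost enclosing body, or of $S$ if there is none, that remains to be executed at $\ell$. Consider a snapshot of the path at $\ell$, and let $U_1,\dots,U_r$ be the frames that have been entered and not left, the last entered being $U_r$. By induction along the path, the value of $k$ is
\[
(e_{U_r},\bar d_r)\cdot\ldots\cdot(e_{U_1},\bar d_1)\cdot\sigma(k),
\]
where $\bar d_j$ are the values that the local variables $\bar x_j$ of $U_j$ had before entry. Indeed, at the end of the body of $U_r$ the test on the tag selects the return edge of $U_r$, and this edge executes $\bar x_r:=\bar d_r$ and removes the top frame.

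Associate with the snapshot the configuration of the operational semantics that has the same values of the program variables and the statement
\[
\mathit{rem}(\ell);\ \bar x_r:=\bar d_r;\ \mathit{rem}(\out{U_r});\ \dots;\ \bar x_1:=\bar d_1;\ \mathit{rem}(\out{U_1}).
\]
Initially this is $S$ in $\sigma$. An edge into the first component of a composition, or out of a component of a statement other than a frame, leaves the configuration unchanged. These edges form no cycle. An edge to $\fail$ is taken exactly when a failure statement or a call is about to fail. Every other edge advances the configuration by one or more transitions. Finally, the path can stop only at $\fail$ or at $\out{S}$, where $r=0$ and nothing remains to be executed. Since programs are deterministic, the three claims follow.
\end{proof}

\subsection{Expressibility}

We next describe paths by assertions. The description is exact in standard states, but its closure properties hold in all states that satisfy $\Phi_0$.

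\begin{lemma}\name{Expressibility}\label{lem:expr}
From an assertion $E$ with free variables among $\bar v$ one can compute an assertion $\Reach_E$, whose free variables are auxiliary or among $\bar v$, with the following properties. For every interpretation, all values of the auxiliary variables satisfying $\Phi_0$, and all snapshots $s,s'$:
\begin{enumerate}[(i)]
\item if $s\models E$, then $s\models\Reach_E$;
\item if $s\leadsto s'$ and $s'\models\Reach_E$, then $s\models\Reach_E$;
\item if $s\models\Reach_E$, and either the auxiliary values are standard or the path from $s$ is finite, then some snapshot on that path satisfies $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{patch} $d$ consists of a value for each simple variable of $\bar v$ and two values $b_a,c_a$ of type $K$ for each array $a$ of $\bar v$. So it is a tuple of values of basic types, of fixed length. The snapshot $s\oplus d$ gives the simple variables the values in $d$, and maps $a$ to the function
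\[
\bar u\ \mapsto\ \ITE{\get[b_a,\langle\bar u\rangle]}{\get[c_a,\langle\bar u\rangle]}{s(a)(\bar u)}.
\]
Call two snapshots \emph{close} if their arrays differ in only finitely many cells. We use two facts.
\begin{itemize}
\item[(P1)] For every $s$ there is a $d$ with $s\oplus d=s$. Take $b_a=\zero$ for all $a$.
\item[(P2)] If $s'$ is close to $s\oplus d$, then $s'=s\oplus d'$ for some $d'$. For each cell $\bar u$ of $a$ at which they differ, replace $b_a$ by $\putt[b_a,\langle\bar u\rangle,\true]$ and $c_a$ by $\putt[c_a,\langle\bar u\rangle,s'(a)(\bar u)]$. No other cell changes, since $\bar u\mapsto\langle\bar u\rangle$ is injective. Then adjust the values of the simple variables.
\end{itemize}

Let $\bar c$ contain one element of type $K$ for each basic component of a patch. Applying $\get$ componentwise, we obtain a patch $\get[\bar c,i]$ for each $i$. We let $s\models\Reach_E$ mean that there are a number $n$, a patch $d$ and a tuple $\bar c$ such that the snapshots
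\[
s_i=(s\oplus d)\oplus\get[\bar c,i]
\]
satisfy
\begin{equation}\label{eq:trace}
s_n=s,\qquad s_{\suc[i]}\leadsto s_i\ \text{ for all numbers } i<n,\qquad s_{\zero}\models E.
\end{equation}
This is a first-order condition. Equality of snapshots and the relation $\leadsto$ are first-order in two copies of $\bar v$, with arrays compared cell by cell. A variable or an array cell of $s_i$ is given by an expression in $\bar v,d,\bar c,i$, which we substitute for it.

(i) Take $n=\zero$, take $d$ from (P1), and use $\putt$ to obtain $\bar c$ with $\get[\bar c,\zero]=d$.

(ii) Let $n,d,\bar c$ be witnesses for $s'$, and put $t=s'\oplus d$. One step changes at most one array cell, so $s$ and $s'$ are close. Hence $t$ is close to $s\oplus d$, and by (P2) $t=s\oplus d'$ for some $d'$. Also $s$ is close to $s'=t\oplus\get[\bar c,n]$, so $s=t\oplus d''$ for some $d''$. Now take $\suc[n]$, $d'$ and $\putt[\bar c,\suc[n],d'']$ as witnesses for $s$. They give the same snapshots as before at all numbers $i\leq n$, and they give $s$ at $\suc[n]$. So (\ref{eq:trace}) holds.

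(iii) Start from $n$ and pass repeatedly to the predecessor. By (\ref{eq:trace}) the corresponding snapshots follow the path from $s$. If $n$ is the value of a numeral, we arrive at $s_{\zero}$, which satisfies $E$. Otherwise the descent never ends. In that case the auxiliary values are not standard and the path is infinite, contrary to the hypothesis.
\end{proof}

\subsection{Canonical derivations}

We annotate each point with the assertion that no error lies ahead. Put
\[
\mathit{Err}\ \equiv\ \pc=\fail\vee(\pc=\out{S}\wedge\neg q),\qquad
J_\ell\ \equiv\ \Phi_0\wedge\neg\Reach_{\mathit{Err}}[\pc:=\ell].
\]
No edge changes an auxiliary variable. So by parts (i) and (ii) of the Expressibility Lemma~\ref{lem:expr}, the following assertions are valid in every interpretation:
\begin{equation}\label{eq:vc}
\neg J_{\fail},\qquad J_{\out{S}}\rightarrow q,\qquad
J_\ell\wedge B\rightarrow J_{\ell'}[\alpha]\quad\text{for each edge }\ell\xrightarrow{B,\ \alpha}\ell'.
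\end{equation}
Here $[\alpha]$ is the substitution used in the assignment axiom for $\alpha$. We write $F_U$ for the correctness formula $\HT{J_{\inn{U}}}{U}{J_{\out{U}}}$. The variable $k$ occurs in these assertions but not in the program, so it can be instantiated.

\begin{lemma}\name{Frame}\label{lem:frame}
Let $U$ be a frame with guard $G$ and inlining $\BL{\bar x:=\bar t}{U'}$. From $F_{U'}$ one can derive
\[
\HT{J_{\inn{U}}\wedge G}{\BL{\bar x:=\bar t}{U'}}{J_{\out{U}}}
\]
in a bounded number of steps, without the recursion rule, and using only assertions valid in every interpretation.
\end{lemma}

\begin{proof}
Let $\bar z$ be fresh variables of the same types as $\bar x$, and put $\kappa\equiv(e_U,\bar z)\cdot k$. Neither $k$ nor any other variable of $\kappa$ occurs in the program. So the substitution rule gives
\[
\HT{J_{\inn{U'}}[k:=\kappa]}{U'}{J_{\out{U'}}[k:=\kappa]}.
\]
Condition (\ref{eq:vc}) for the entry edge yields
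\[
J_{\inn{U}}\wedge G\wedge\bar z=\bar x\ \rightarrow\ J_{\inn{U'}}[k:=\kappa][\bar x:=\bar t].
\]
By (A2), which is part of every $J_\ell$, we have $\mathit{tag}(\kappa)=e_U$, $\mathit{saved}_U(\kappa)=\bar z$ and $\mathit{rest}_U(\kappa)=k$. So condition (\ref{eq:vc}) for the return edge, with $\kappa$ in place of $k$, yields
\[
J_{\out{U'}}[k:=\kappa]\ \rightarrow\ J_{\out{U}}[\bar x:=\bar z].
\]
The assignment axiom and the composition and consequence rules now give
\[
\HT{J_{\inn{U}}\wedge G\wedge\bar z=\bar x}{\bar x:=\bar t;\ U'}{J_{\out{U}}[\bar x:=\bar z]}.
\]
The variables $\bar x$ are not free in the postcondition, so the block rule gives the same formula for the inlining. They belong neither to $\chg(D)$ nor to the change set of the inlining. We may therefore apply the substitution rule with $[\bar z:=\bar x]$, and finish with the consequence rule.
\end{proof}

\begin{lemma}\name{Canonical Derivation}\label{lem:canon}
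One can compute a derivation of $\HT{J_{\inn{S}}}{S}{q}$ in $H$ that uses only assertions valid in every interpretation.
\end{lemma}

\begin{proof}
Let $A$ be the set of the formulas $F_C$ for all occurrences $C$ of calls. We derive $F_U$ from $A$, without the recursion rule, by induction on the structure of $U$.

For a call, $F_U$ is an assumption. For $\mathit{skip}$, assignments, compositions and conditionals we combine the corresponding axiom or rule with the implications in (\ref{eq:vc}). For a loop with condition $B$ and body $U_1$, the formula $F_{U_1}$ and (\ref{eq:vc}) give $\HT{J_{\inn{U}}\wedge B}{U_1}{J_{\inn{U}}}$. We apply the loop rule and use $J_{\inn{U}}\wedge\neg B\rightarrow J_{\out{U}}$. For a failure statement with condition $B$, the edge to $\fail$ and $\neg J_{\fail}$ give $J_{\inn{U}}\rightarrow B$. Hence $\HT{J_{\inn{U}}}{U_1}{J_{\out{U}}}$ follows from $F_{U_1}$, and the failure rule applies. For a block we use the Frame Lemma~\ref{lem:frame}.

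In particular $A$ yields $F_S$, and $F_{U'}$ for every body $U'$ in $D$. Let $C$ be a call with guard $G$. Its edge to $\fail$ gives $J_{\inn{C}}\rightarrow G$. So by the Frame Lemma, $A$ yields the formula for the inlining of $C$ with precondition $J_{\inn{C}}$ and postcondition $J_{\out{C}}$. We now have all premises of the recursion rule, which gives $F_S$. Finally we use $J_{\out{S}}\rightarrow q$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\name{Completeness}\label{thm:main}
Let $H$ be $\mathit{SPR}^+$ or $\mathit{SPO}^+$.
\begin{enumerate}[(i)]
\item If $\Phi$ is a standard scaffold for $I$, then $H[\Phi]$ is sound and complete for $I$.
\item The system $H[\Phi^*]$ is sound for every interpretation, and complete for every interpretation that is not recursively saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
Soundness follows from Lemma~\ref{lem:sound}. For completeness in (i), let $\HT{p}{S}{q}$ be true in $I$, with the variables of $\Phi$ renamed apart. We claim that
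\begin{equation}\label{eq:query}
p\wedge\Phi\ \rightarrow\ J_{\inn{S}}
\end{equation}
is valid. Let $\sigma\models p\wedge\Phi$, so that $\sigma$ is standard. If $\sigma\not\models J_{\inn{S}}$, then by the Expressibility Lemma~\ref{lem:expr}(iii) the path from the snapshot of $\sigma[\pc:=\inn{S}]$ meets $\mathit{Err}$. By the Simulation Lemma~\ref{lem:sim}, $S$ then fails from $\sigma$ or terminates in a state violating $q$. This contradicts the truth of the formula.

Lemma~\ref{lem:canon}, (\ref{eq:query}) and the consequence rule give $\HT{p\wedge\Phi}{S}{q}$, and we discharge $\Phi$. Part (ii) follows from (i) and the Universal Scaffold Lemma~\ref{lem:universal}.
\end{proof}

For a fixed $\Phi$ the derivation does not depend on $I$, and (\ref{eq:query}) is the only premise whose validity does. If the derivation for each body is written once and shared, the number of steps is linear in the size of the program. Of the five auxiliary rules of $H$ only substitution is used, and only for simple variables.

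\begin{corollary}\label{cor:examples}
The system $H[\Phi^*]$ is complete for $I$ as soon as one of the types is
\begin{enumerate}[(i)]
\item the integers or the natural numbers, with successor or with their order;
\item the finite lists over a non-empty set, with $\mathit{nil}$ and $\mathit{tail}$; or
\item the real numbers, with $1$, addition and order.
\end{enumerate}
The other types may have any cardinality, and any further operations may be present.
\end{corollary}

\begin{proof}
In each case a recursive set of conditions on $x$, indexed by $n\in\NN$, is finitely satisfiable but not satisfiable. In (i) fix $y$ and take $x\neq y+n\wedge y\neq x+n$, or the condition that at least $n$ elements lie between $y$ and $x$. In (ii) take $\mathit{tail}^n(x)\neq\mathit{nil}$, and in (iii) take $x>n+1$.
\end{proof}

\section{Limits of completeness}
\label{sec:limits}

\subsection{Countable interpretations}

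Suppose that the derivations of a proof system can be checked with an oracle for $\Val(I)$. If the system is sound and complete for $I$, then the true formulas are recursively enumerable in $\Val(I)$. As in \cite{Cla79}, we use this necessary condition to exclude all systems at once.

\begin{theorem}\name{Dichotomy}\label{thm:dichotomy}
For a countable interpretation $I$ the following are equivalent:
\begin{enumerate}[(i)]
\item $I$ is not recursively saturated;
\item $H[\Phi^*]$ is complete for $I$;
\item the set of correctness formulas true in $I$ is recursively enumerable in $\Val(I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii), and (ii) implies (iii) by soundness. Suppose that (iii) holds and that $I$ is recursively saturated. Put $X=\Th(I)$. By Theorem~\ref{thm:BS} an assertion is valid in $I$ iff it follows logically from $X$. So $\Val(I)$ is $\Sigma^0_1$ in $X$, and by (iii) the set of true formulas is $\Sigma^0_2$ in $X$.

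Let $Z\subseteq\NN$ be $\Pi^0_2$ but not $\Sigma^0_2$ in $X$. Choose an oracle machine $M$ such that $e\in Z$ iff $M$ with oracle $X$ halts on $(e,n)$ for all $n$. Define sentences $\delta_{e,n,m}$ as follows. If $m$ codes a halting computation of $M$ on $(e,n)$ with some oracle answers, then $\delta_{e,n,m}$ is the conjunction of the sentences answered positively and the negations of those answered negatively. Otherwise it is $\false$. These sentences are computable from their indices, and
\[
e\in Z\quad\text{iff}\quad\text{for every $n$ there is an $m$ with $\delta_{e,n,m}\in X$.}
\]
Let $Q:K^3\rightarrow\Bool$ be a fresh array. Apply Theorem~\ref{thm:CV} to the set consisting of $\Phi_0$ and all assertions $Q[\ul{e},\ul{n},\ul{m}]\leftrightarrow\delta_{e,n,m}$, and call the result $\Psi$. With fresh $x,y$ of type $K$, let $\varphi_e$ be
\[
\HT{\Psi\wedge x=\zero}{\WDD{x\neq y}{x:=\suc[x]}}{\exists j:\num[j]\wedge Q[\ul{e},y,j]}.
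\]

Let $e\in Z$. The loop cannot fail, and if it terminates, then $y$ is the value of some $\ul{n}$. Choose $m$ with $\delta_{e,n,m}\in X$. Then $j=\ul{m}$ satisfies the postcondition, so $\varphi_e$ is true.

Conversely let $\varphi_e$ be true and let $n\in\NN$. By Lemma~\ref{lem:exists} and Theorem~\ref{thm:CV} some standard state satisfies $\Psi\wedge x=\zero\wedge y=\ul{n}$. The loop terminates from this state, and the number $j$ in the postcondition is the value of some $\ul{m}$. So $\delta_{e,n,m}\in X$. Hence $e\in Z$.

Thus $e\mapsto\varphi_e$ reduces $Z$ to a set that is $\Sigma^0_2$ in $X$, a contradiction.
\end{proof}

\begin{example}
Take countably many objects, with no operations on them besides the mandatory ones, and let all other types be finite, for instance machine integers. This interpretation is $\omega$-categorical and hence recursively saturated. So it has no sound and relatively complete system. The same holds if we add the rationals with their order alone. If we add the integers with their order instead, then $H[\Phi^*]$ is complete.
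\end{example}

\subsection{Interpretations of arbitrary cardinality}

For uncountable interpretations recursive saturation is no longer the dividing line, since arrays can detect differences in cardinality.

\begin{example}
Let one type be a countable $\omega$-saturated elementary extension $M$ of $(\NN,<)$. Let an operation map the objects onto $M$, with fibres of size $\aleph_0$ over $\NN$ and of size $\aleph_1$ elsewhere. This interpretation is back-and-forth equivalent to the one given by the projection $M\times M\rightarrow M$, so it is $\omega$-saturated. Yet it has a standard scaffold. Add to $\Phi_0$ that an array $h$ embeds the ordered numbers in $M$, and that for each number $i$ an array $h'[i,\cdot]$ maps the fibre over $h[i]$ injectively into $M$. Then $h$ takes all numbers into $\NN$.
\end{example}

The right condition in general is the existence of a standard scaffold. We show that it is necessary if completeness is to survive the addition of operations.

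An \emph{enrichment} of $L$ is a signature $L'$ with the same types and finitely many more operations. An \emph{$L'$-enrichment} of $I$ is an interpretation of $L'$ that agrees with $I$ on $L$. An \emph{effective proof system} is a recursively enumerable set of pairs $(\gamma,\varphi)$, where $\gamma$ is an assertion and $\varphi$ a correctness formula. It derives $\varphi$ over an interpretation if it contains a pair $(\gamma,\varphi)$ with $\gamma$ valid there. Each $H[\Phi]$ is of this form: let $\gamma$ be the conjunction of the assertions used as premises in a derivation of $\varphi$.

\begin{theorem}\name{Characterization}\label{thm:general}
For every interpretation $I$ the following are equivalent:
\begin{enumerate}[(i)]
\item $I$ has a standard scaffold;
\item for some $\Phi$, the system $H[\Phi]$ is sound and complete for all enrichments of $I$;
\item for each enrichment $L'$, some effective proof system is sound and complete for all $L'$-enrichments of $I$.
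\end{enumerate}
\end{theorem}

\begin{proof}
An enrichment has the same states as $I$, so a standard scaffold for $I$ is one for the enrichment. Hence (i) implies (ii) by Theorem~\ref{thm:main}. Clearly (ii) implies (iii).

Assume (iii). Let $L'$ add an operation $f:K\rightarrow K$ and constants $c_0,c_1$ of type $K$, and take a system as in (iii). Call an $L'$-enrichment \emph{connected} if $c_1=f^n(c_0)$ for some $n\in\NN$. The formula
\[
\varphi\ \equiv\ \HT{x=c_0}{\WDD{x\neq c_1}{x:=f(x)}}{\false}
\]
is false exactly in the connected enrichments. Enumerate the assertions $\gamma_0,\gamma_1,\dots$ that the system pairs with $\varphi$. By soundness and completeness, an enrichment is connected iff every $\neg\gamma_i$ is satisfiable in it. Rename variables so that the $\gamma_i$ share no free variables with each other or with $\Phi_0$. Then an enrichment is connected iff a single state satisfies all $\neg\gamma_i$.

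We now reduce to finitely many variables. List the free variables of all the $\gamma_i$ effectively as $a_0,a_1,\dots$, regarding a simple variable as an array without arguments. Take fresh arrays $W_T:K\times K\rightarrow T$, and obtain $\gamma_i'$ from $\gamma_i$ by replacing each free occurrence of $a_j[\bar s]$ by $W_T[\ul{j},\langle\bar s\rangle]$, where $T$ is the value type of $a_j$. Under $\Phi_0$ the numerals are distinct and tuple coding is injective. So every assignment to the $a_j$ arises from some values of the $W_T$. By Lemma~\ref{lem:exists}, an enrichment is therefore connected iff $\{\Phi_0,\neg\gamma_0',\neg\gamma_1',\dots\}$ is satisfiable in it. Theorem~\ref{thm:CV}, applied to $L'$, gives a single assertion $\rho$ that is satisfiable exactly in the connected enrichments of $I$.

Rename the free variables of $\rho$ apart from the auxiliary variables, and let $n$ be a fresh variable of type $K$. Obtain an assertion $\rho'(n)$ over $L$ by replacing $f,c_0,c_1$ by $\suc,\zero,n$, and by giving each free variable of $\rho$ the additional first argument $n$. Put
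\[
\Phi\ \equiv\ \Phi_0\wedge\forall n:\num[n]\rightarrow\rho'(n).
\]
In a state satisfying $\Phi$, the enrichment defined by $\suc,\zero,n$ is connected for every number $n$. So the state is standard. Conversely, in a standard state all these enrichments are connected. Choose for each number $n$ values that satisfy $\rho$, and store them at the argument $n$. The resulting state satisfies $\Phi$. Hence $\Phi$ is a standard scaffold.
\end{proof}

\section{Extensions}
\label{sec:ext}

\subsection{Terminating programs}

The formulas used in Section~\ref{sec:limits} concern loops that may diverge. This is unavoidable. Recall that $\HT{p}{S}{q}$ holds in the sense of \emph{total correctness} if from every state satisfying $p$ the program terminates in a state satisfying $q$.

\begin{theorem}\name{Terminating Programs}\label{thm:total}
Let $I$ be any interpretation.
\begin{enumerate}[(i)]
\item If $\HT{p}{S}{q}$ holds in the sense of total correctness, then it is derivable in $H[\Phi]$ for every scaffold $\Phi$, in particular for $\Phi_0$ and $\Phi^*$.
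\item Let $E\equiv\pc=\out{S}\wedge q$. The formula $\HT{p}{S}{q}$ holds in the sense of total correctness iff the assertion $p\wedge\Phi_0\rightarrow\Reach_E[\pc:=\inn{S}]$ is valid in $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Repeat the proof of Theorem~\ref{thm:main}. The state $\sigma$ need no longer be standard, but the path from its snapshot is finite by the Simulation Lemma~\ref{lem:sim}. So the Expressibility Lemma~\ref{lem:expr}(iii) still applies.

(ii) Suppose that the formula holds and $\sigma\models p\wedge\Phi_0$. The path from the snapshot of $\sigma[\pc:=\inn{S}]$ ends in a snapshot satisfying $E$. Parts (i) and (ii) of Lemma~\ref{lem:expr} carry $\Reach_E$ back to its beginning. Conversely, let the assertion be valid and let $\sigma\models p$. By Lemma~\ref{lem:exists} we can change the auxiliary variables so that $\sigma$ becomes standard. By Lemmas~\ref{lem:expr}(iii) and~\ref{lem:sim}, $S$ terminates from $\sigma$ in a state satisfying $q$.
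\end{proof}

By (ii), total correctness has one effective proof system that is sound and complete for all interpretations of the signature. By Theorem~\ref{thm:dichotomy}, strong partial correctness has none.

\subsection{Partial correctness}

Ordinary partial correctness disregards failures. Its systems $\mathit{PR}^+$ and $\mathit{PO}^+$ from \cite{ABOG12} are described at the end of Appendix~\ref{app:rules}. All our theorems hold for them as well. In Section~\ref{sec:complete} drop the disjunct $\pc=\fail$ from $\mathit{Err}$. Then (\ref{eq:vc}) still holds, except for $\neg J_{\fail}$. That assertion was used only for failure statements and guards. For a failure statement the partial correctness rule does not need it. For a call $C$ with guard $G$ take $\HT{J_{\inn{C}}\wedge G}{C}{J_{\out{C}}}$ as the assumption. The Frame Lemma~\ref{lem:frame} gives the matching premise of the recursion rule, and $F_C$ follows by weakening for methods and by consequence for procedures. The programs used in the negative results never fail, so those proofs are unchanged.

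\section{Conclusion}

With one rule for discharging an assumption about auxiliary arrays, the proof systems of \cite{ABOG12} become relatively complete without arithmetic, without countability and without any restriction on states. Among countable interpretations the single system $H[\Phi^*]$ is complete wherever completeness is possible at all, and these are exactly the interpretations that are not recursively saturated.

For uncountable recursively saturated interpretations, Theorem~\ref{thm:general} concerns completeness for $I$ together with its enrichments. We have not determined whether soundness and completeness of some $H[\Phi]$ for such an $I$ alone already yields a standard scaffold.

\appendix

\section{Axioms and proof rules}
\label{app:rules}

We list the rules of $\mathit{SPR}^+$ and $\mathit{SPO}^+$ from \cite{ABOG12} in the notation of Section~\ref{subsec:programs}. The axioms are
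\[
\HT{p}{\mathit{skip}}{p},\qquad \HT{p[u:=t]}{u:=t}{p},\qquad \HT{p[\bar x:=\bar t]}{\bar x:=\bar t}{p}.
\]
Substitution for a subscripted variable uses conditional expressions, so that $\sigma\models p[u:=t]$ iff $\sigma[u:=\sigma(t)]\models p$. The composition, conditional, loop, consequence, failure and block rules are
\[
\frac{\HT{p}{S_1}{r}\quad\HT{r}{S_2}{q}}{\HT{p}{S_1;S_2}{q}}\qquad
\frac{\HT{p\wedge B}{S_1}{q}\quad\HT{p\wedge\neg B}{S_2}{q}}{\HT{p}{\ITE{B}{S_1}{S_2}}{q}}
\]
\[
\frac{\HT{p\wedge B}{S}{p}}{\HT{p}{\WDD{B}{S}}{p\wedge\neg B}}\qquad
\frac{p\rightarrow p'\quad\HT{p'}{S}{q'}\quad q'\rightarrow q}{\HT{p}{S}{q}}
\]
\[
\frac{p\rightarrow B\quad\HT{p}{S}{q}}{\HT{p}{\GC{B}{S}}{q}}\qquad
\frac{\HT{p}{\bar x:=\bar t;\ S}{q}}{\HT{p}{\BL{\bar x:=\bar t}{S}}{q}}
\]
where in the block rule no variable of $\bar x$ is free in $q$. The auxiliary rules are disjunction, conjunction, $\exists$-introduction, invariance and substitution:
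\[
\frac{\HT{p}{S}{q}\quad\HT{p'}{S}{q}}{\HT{p\vee p'}{S}{q}}\qquad
\frac{\HT{p}{S}{q}\quad\HT{p'}{S}{q'}}{\HT{p\wedge p'}{S}{q\wedge q'}}
\]
\[
\frac{\HT{p}{S}{q}}{\HT{\exists x:p}{S}{q}}\qquad
\frac{\HT{p}{S}{q}}{\HT{p'\wedge p}{S}{p'\wedge q}}\qquad
\frac{\HT{p}{S}{q}}{\HT{p[\bar z:=\bar t]}{S}{q[\bar z:=\bar t]}}
\]
In $\exists$-introduction, $x$ is a simple variable outside $\var(D)\cup\var(S)\cup\free(q)$. In invariance, $\free(p')$ is disjoint from $\chg(D)\cup\chg(S)$. In substitution, $\bar z$ is disjoint from $\var(D)\cup\var(S)$, and $\var(\bar t)$ from $\chg(D)\cup\chg(S)$.

Let $C_1,\dots,C_n$ be calls, not necessarily distinct, with guards $G_i$ and inlinings $\widehat{C}_i$. Let $A$ consist of the formulas $\HT{p_i}{C_i}{q_i}$, and let $\vdash$ denote derivability by the rules above. The recursion rule is
\[
\frac{A\vdash\HT{p}{S}{q}\qquad A\vdash\HT{p_i}{\widehat{C}_i}{q_i}\ \text{ and }\ p_i\rightarrow G_i\quad(1\leq i\leq n)}{\HT{p}{S}{q}}.
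\]

In the partial correctness systems $\mathit{PR}^+$ and $\mathit{PO}^+$ the premises $p_i\rightarrow G_i$ are omitted, and the failure rule has the single premise $\HT{p\wedge B}{S}{q}$. The system $\mathit{PO}^+$ also has the weakening rule, which infers $\HT{p}{C}{q}$ from $\HT{p\wedge G}{C}{q}$ for a method call $C$ with guard $G$.

\end{document}
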